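\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{LOCALIZATION AND THE PAIR MOBILITY EDGE\\ IN THE DISORDERED COOPER PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove localization for two interacting particles above a frozen Fermi sea in the Anderson model, in any dimension. In an insulator it extends to positive excitation energies $\Delta E$ if the disorder is strong, the interaction is weak or the Debye window is narrow. Without a Debye cut-off, the pair mobility edge tends at weak coupling to the one-particle mobility gap, and not to zero. At low filling, a strong attraction localizes all bound pairs at arbitrarily weak disorder.
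\end{abstract}

Two attracting particles added to a frozen Fermi sea \cite{cooper} give the simplest setting in which pairing competes with Anderson localization. Lages and Shepelyansky found numerically that their ground state can be localized at a disorder for which free particles are not, and called this the phase of bi-particle localized states (BLS) \cite{ls}. Lages \cite{lages} then examined the excited states on three-dimensional lattices of up to $16^3$ sites. He concluded that, on both sides of the Anderson transition, the states are localized for $\Delta E<0$ and delocalized for $\Delta E>0$. The delocalization in the insulator was attributed to interaction-assisted propagation of pairs \cite{dima,imry}. Imry's scaling argument \cite{imry} and the computations \cite{oppen,jacquod} indicate, however, that Pauli blocking suppresses this effect close to the Fermi level. More recent large-scale computations of the two-body mobility edge \cite{orso} contain no Fermi sea.

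The rigorous results on few-particle localization \cite{cs,aw,knr} contain no Fermi sea either. They use the fact that the Hamiltonian is local and increasing in each site energy. The Pauli projection destroys both properties, since it is a nonlocal and discontinuous function of the whole potential. Related difficulties in Hartree--Fock theory were treated with a spectral gap at the Fermi level \cite{ducatez} or at positive temperature \cite{matos}. Here we keep a sharp Fermi level inside the spectrum, and obtain what are, to our knowledge, the first localization theorems for the Cooper problem.

We start from the one-particle Hamiltonian on $\Z^d$,
\begin{equation}
h=\sum_x v_x|x\rangle\langle x|+V\sum_{\langle x,y\rangle}|x\rangle\langle y| ,
\end{equation}
where $V>0$ and the $v_x$ are independent and uniform in $[-W/2,W/2]$. Unless $W$ is displayed we take $W=1$. The spectrum is almost surely $[-R,R]$ with $R=\frac12+2dV$, and the Fermi energy is a number $E_F\in[-R,R)$. We write $h_S$ for the restriction of $h$ to $S\subset\Z^d$, and call its eigenvectors $\phi_a$, of energies $\eps_a$, orbitals. Distances are taken in the maximum norm, and $\Lambda_r(x)$ is the cube of radius $r$ centered at $x$.

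The two particles may occupy pairs of energies in the set
\[
D=\{(\eps,\eps'):\ \eps>E_F,\ \eps'>E_F\}\cap D_\downarrow .
\]
The cut-off $D_\downarrow$ is any symmetric Borel set that is stable under lowering either energy. We say that there is a \emph{Debye window} $I=[E_F,E_F+\omega_D]$ if $D\subset I\times I$, and \emph{no cut-off} if $D_\downarrow=\mathbb R^2$. The cut-off on the sum of the orbital labels used in \cite{lages} corresponds, in infinite volume, to $N(\eps)+N(\eps')<\mathrm{const}$, with $N$ the integrated density of states. It is therefore of this form. With $\Pi=1_D(h\otimes1,1\otimes h)$, the Cooper Hamiltonian is
\begin{equation}\label{H}
H=\Pi\,(h\otimes1+1\otimes h-2E_F+UK)\,\Pi\qquad\text{on the range of }\Pi ,
\end{equation}
where $K$ projects on the configurations $X=(x_1,x_2)$ with $x_1=x_2$. The spectral variable of $H$ is the excitation energy $\Delta E$. Singlet states are the symmetric ones.

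We say that the orbitals are localized in a bounded open interval $J=(E_-,E_+)$ if there are $A,\mu>0$ such that, for every cube $\Lambda$ and all $x,y\in\Lambda$, the orbitals of $h_\Lambda$ satisfy
\begin{equation}\label{L}
\E\sum_{\eps_a\in J}|\phi_a(x)\phi_a(y)|\le Ae^{-\mu|x-y|}.
\end{equation}
This standard bound implies that $h$ has pure point spectrum in $J$, with exponentially decaying eigenfunctions. It holds around the band edge $-R$ at every disorder. It holds at all energies, with uniform constants, when $W/V$ is large \cite{am,asfh,book}.

For pairs we use the distance $\rho(X,Y)=\min\{|X-Y|,|X-(y_2,y_1)|\}$. We say that \emph{the pairs are localized up to} $\Delta\in(0,\infty]$ if
\begin{equation}\label{DL}
\E\,\sup_f|\langle\delta_Y,f(H)\Pi\delta_X\rangle|\le C\exp\big(-c\,\rho(X,Y)^{1/8}\big)
\end{equation}
for all $X,Y$, where $f$ runs over the Borel functions with $|f|\le1$ that vanish on $(\Delta,\infty)$. This bounds the propagation uniformly in time. By the RAGE theorem it also implies that the spectrum in $\Delta E\le\Delta$ is almost surely pure point \cite{book}. The eigenspaces are spanned by the projections of the vectors $\delta_X$, which by (\ref{DL}) decay as stretched exponentials. Our main result is the following.

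\begin{theorem}\label{t1}
In (i) and (ii), assume (\ref{L}) and $E_F\in J$.

(i) For every real $U$, the pairs are localized at all energies if the Debye window is narrow enough.

(ii) For every Debye window $I\subset J$, the pairs are localized at all energies if $|U|$ is small enough. With no cut-off and any given $0<\Delta<E_+-E_F$, they are localized up to $\Delta$ if $|U|$ is small enough.

(iii) There is $C_d$, depending only on $d$, such that for $W\ge C_d\max(V,|U|)$ the pairs are localized at all energies, for every filling and every cut-off.

(iv) Let $W/V>0$ be arbitrary, with no cut-off. There are $\Delta,U_1>0$ such that for every $U\le-U_1$ the pairs are localized up to $\Delta$, provided $E_F+R$ is smaller than a positive number depending on $U$.
\end{theorem}

In each of these regimes all bound states are localized, as found in \cite{lages}, but no transition takes place at $\Delta E=0$. Part (iv) is a BLS phase: the disorder is as weak as we like, and every orbital above $E_F$, localized or not, takes part in the pairing. The next statement shows that the range of $\Delta$ in (ii) is optimal.

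\begin{theorem}\label{t2}
Assume (\ref{L}), $E_F\in J$ and no cut-off. For every $U$, almost surely, the absolutely continuous singlet spectrum of $H$ contains $\{\eps-E_F:\ \eps\in\sigma_{\rm ac}(h),\ \eps>E_F\}$.
\end{theorem}

Suppose that $E_c>E_F$ is a one-particle mobility edge, in the sense that $E_c\in\sigma_{\rm ac}(h)$ and that (\ref{L}) holds on intervals $J\ni E_F$ with $E_+$ arbitrarily close to $E_c$. By the two theorems, the bottom $\Delta_c(U)$ of the continuous singlet spectrum then obeys
\begin{equation}\label{edge}
\Delta_c(U)\le E_c-E_F\quad\text{for all }U,\qquad \lim_{U\to0}\Delta_c(U)=E_c-E_F .
\end{equation}

Our last result has no small parameter and concerns the finite systems studied in \cite{lages}. Take a periodic box of $n=L^d$ sites and a Debye window $I$, with $D$ of positive measure for $dN\otimes dN$. Let $\chi^\lambda$ be an orthonormal basis of singlet eigenstates, and let $f_\lambda(x)=\sum_y|\chi^\lambda(x,y)|^2$. The number of states is of order $n^2$. At most $n$ of them have $\Delta E\le0$, since $K$ has rank $n$.

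\begin{theorem}\label{t3}
Let $U$ be arbitrary and let $L\to\infty$.

(a) If (\ref{L}) holds and $I\subset J$, then
\[
\frac1{n^2}\,\E\sum_\lambda\ \sum_{\rho(X,Y)>(\ln n)^3}|\chi^\lambda(X)|^2|\chi^\lambda(Y)|^2\longrightarrow0 .
\]

(b) If $d\ge2$ and the spectrum of $h$ is almost surely purely absolutely continuous in an open interval containing $I$, then for every $m=o(L)$
\[
\frac1{n^2}\,\E\sum_\lambda\ \max_{|Z|\le m}\ \sum_{x\in Z}f_\lambda(x)\longrightarrow0 .
\]
\end{theorem}

Thus in an insulator almost every excited state lives on two cubes of radius $(\ln n)^3$, while in a metal it has negligible weight on any $o(L)$ sites. For $d\ge3$ and small $W/V$, the recent preprint \cite{openai} obtains an interval of purely absolutely continuous spectrum for $h$. It provides examples for Theorems \ref{t2} and \ref{t3}(b), but none of our proofs uses it.

We prove Theorem \ref{t1} by a multiscale analysis \cite{fs} written with fractional moments \cite{am,asfh}. The separate treatment of close and distant particles comes from \cite{cs,aw}. Averaging over a common shift of the potential, and passing from one energy to an interval by separating two local spectra, are ideas found in \cite{chu,etv}. The heavy-pair mechanism behind (iv) is discussed in \cite{ls,orso}. The new work is the control of the random projection $\Pi$, together with an induction that needs only approximate locality. We use the one-particle Wegner bound, according to which $h_S$ has an eigenvalue in a given interval of length $\eta$ with probability at most $|S|\eta$ \cite{book}.

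For a product set $Q=S_1\times S_2$, let $\Pi_Q=1_D(h_{S_1}\otimes1,1\otimes h_{S_2})$ and define on all of $\ell^2(Q)$
\begin{equation}
H_Q=\Pi_QM_Q\Pi_Q,\qquad M_Q=h_{S_1}\otimes1+1\otimes h_{S_2}-2E_F+\kappa+UK,\qquad\kappa=1+|U| .
\end{equation}
The forbidden states have eigenvalue $0$, and the allowed ones have energy $E=\Delta E+\kappa\ge1$. We put $Q_r(X)=\Lambda_r(x_1)\times\Lambda_r(x_2)$. In the lemmas we assume (\ref{L}) and $E_F\in J$, and treat two cases together:

(A) there is a Debye window $I\subset J$, and $E\in\cI=[1,\,1+4R+2|U|]$, which contains all allowed energies;

(B) there is no cut-off, and $E\in\cI=[1,\kappa+\Delta]$ with $0<\Delta<E_+-E_F$.

\noindent The constants $C,c>0$ depend only on $d,A,\mu$, on upper bounds for $R$ and $|U|$, and on a lower bound for the distance from $I$ (in case (B), from $[E_F,E_F+\Delta]$) to the complement of $J$.

We first bound the probability of a resonance.

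\begin{lemma}\label{weg}
Let $|S_1\cup S_2|=s<\infty$. The probability that $H_Q$ has a nonzero eigenvalue within $\eta$ of a given number is at most $3s^5\eta$.
\end{lemma}

\begin{proof}
Every point of $[-\frac12,\frac12]^s$ is reached from one of the $s$ lower faces by moving along $\mathbf 1=(1,\dots,1)$, and this parametrization has Jacobian one. So every event $\mathcal A$ in this cube satisfies
\begin{equation}\label{line}
\PP(\mathcal A)\le s\,\sup_v\,\mathrm{Leb}\{t:\ v+t\mathbf1\in\mathcal A\}.
\end{equation}
Along such a line the orbitals are fixed and their energies increase by $t$. Each of the at most $s^2$ products of orbitals is allowed during one interval of $t$. Hence the line splits, apart from finitely many points, into at most $2s^2+1$ intervals on which $\Pi_Q$ is constant. On each of them the at most $s^2$ nonzero eigenvalues of $H_Q$ move with velocity exactly $2$. The measure in (\ref{line}) is thus at most $(2s^2+1)s^2\eta$.
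\end{proof}

We shall often use polynomial steps. Given two subsets of $[-R,R]$ at positive distance, there is a polynomial of degree at most $r$, with values in $[0,1]$ on $[-R,R]$, which is within $Ce^{-cr}$ of $1$ on the first set and of $0$ on the second. By Hoeffding's inequality, the Bernstein polynomial of the indicator of a neighborhood of the first set has this property. Also, if $\deg p\le r$, then $p(h_S)\delta_x$ is supported in $\Lambda_r(x)$ and is the same for all $S\supset\Lambda_r(x)$.

\begin{lemma}\label{loc}
For all $X$ and $r$ there is a random vector $w$, supported in $Q_r(X)$, such that $\E\|H_Q\delta_X-w\|\le Ce^{-cr}$ for every finite or infinite product set $Q\supset Q_r(X)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{pi}
\E\|(\Pi_Q-\Pi_{Q_r(X)})\delta_X\|\le Ce^{-cr}.
\end{equation}
Let $a$ and $b$ label the orbitals of $\Lambda_r(x_1)$ and $\Lambda_r(x_2)$. In case (A), take a polynomial step $p$ of degree at most $r$, close to $1$ on $I$ and to $0$ outside $J$. Put
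\[
\psi=\sum_{\eps_a,\eps_b\in J}p(\eps_a)p(\eps_b)\,\phi_a(x_1)\phi_b(x_2)\ \phi_a\otimes\phi_b .
\]
This vector is within $Ce^{-cr}$ of $p(h)\delta_{x_1}\otimes p(h)\delta_{x_2}$. Since $D\subset I\times I$, both projections in (\ref{pi}) map $\delta_X-\psi$ to a vector of norm at most $Ce^{-cr}$.

Let $\eta=e^{-\mu r/2}$. Call $(a,b)$ safe if $1_D$ is constant on the square of half-side $\eta$ centered at $(\eps_a,\eps_b)$. The function $1_D$ is the product of an increasing and a decreasing indicator. Each factor is constant on the square if it agrees at the lower left and upper right corners. Under the shift in (\ref{line}), a given pair is therefore unsafe for a set of $t$ of measure at most $4\eta$. So all pairs are safe, except with probability $Cr^{3d}\eta$.

For a safe pair the spectral theorem gives
\[
\|(\Pi_Q-1_D(\eps_a,\eps_b))\,\phi_a\otimes\phi_b\|\le\frac{\beta_a+\beta_b}\eta,\qquad
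\beta_a=\|(h_{S_1}-\eps_a)\phi_a\|\le C\!\!\sum_{|y-x_1|=r}\!\!|\phi_a(y)| ,
\]
with $\beta_b$ defined likewise. By (\ref{L}), the expectation of $\|(\Pi_Q-\Pi_{Q_r(X)})\psi\|$ over the event that all pairs are safe is at most $Cr^{2d}e^{-\mu r}/\eta$. This proves (\ref{pi}).

In case (B), $\Pi_Q=P_{S_1}\otimes P_{S_2}$ with $P_S=1_{(E_F,\infty)}(h_S)$, so it suffices to consider one particle. Let $p_+$ be close to $1$ above $J$ and to $0$ below $E_F$. Let $p_-$ be close to $1$ below $J$ and to $0$ above $E_F$. Then $p=1-p_+-p_-$ is exponentially small outside $J$, and
\[
P_S\delta_x=p_+(h)\delta_x+P_S\,p(h)\delta_x+O(e^{-cr})\qquad\text{for }S\supset\Lambda_r(x).
\]
The first term does not depend on $S$. The second is handled as above, with $\psi=\sum_{\eps_a\in J}p(\eps_a)\phi_a(x)\phi_a$ and with $a$ safe if $|\eps_a-E_F|>\eta$.

Finally let $r'=\lfloor(r-1)/2\rfloor$. The vector $z=M_Q\Pi_{Q_{r'}(X)}\delta_X$ is bounded, supported in $Q_{r'+1}(X)$ and independent of $Q$. Applying (\ref{pi}) to both projections in $H_Q$ gives the lemma with $w=\sum_Yz(Y)\Pi_{Q_{r'}(Y)}\delta_Y$.
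\end{proof}

The proof is unchanged when $S_1=S_2$ is a periodic box containing the two cubes in its interior.

To measure localization at scale $L$, we ask how well the equation for the Green function can be solved by a vector supported near $X$. With $\tau_L=e^{-\sqrt L}$, define
\begin{equation}\label{zeta}
\zeta_L(X)=\min_{u\in\ell^2(Q_L(X))}\Big(\|(H_{Q_{2L}(X)}-E)u-\delta_X\|+\tau_L\|u\|\Big),\qquad
a_L=\sup_{X,\,E\in\cI}\E\,\zeta_L(X)^{1/4}.
\end{equation}
The choice $u=0$ shows that $\zeta_L\le1$, so a minimizer $u_X$ has norm at most $1/\tau_L$. The variable $\zeta_L(X)$ depends only on the potential in $\Lambda_{2L}(x_1)\cup\Lambda_{2L}(x_2)$. Let $\zeta^0_L$ be the same quantity with the term $UK$ deleted. We call $X$ \emph{wide} if $|x_1-x_2|>4L$, and \emph{tight} otherwise. For wide $X$ the two cubes are disjoint, and $\zeta_L(X)=\zeta_L^0(X)$.

\begin{lemma}\label{free}
For all $X$ and $E\in\cI$, we have $\E\,\zeta^0_L(X)^{1/4}\le Ce^{-c\sqrt L}$.
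\end{lemma}

\begin{proof}
Let $G^0$ be the resolvent at $E$ on $Q_{2L}(X)$, without the term $UK$, and write $h_1=h_{\Lambda_{2L}(x_1)}$. Expanding in the orbitals of the second cube gives
\[
G^0\delta_X=\sum_b\phi_b(x_2)\,F_b(h_1)\delta_{x_1}\otimes\phi_b,\qquad
F_b(\eps)=\big[1_D(\eps,\eps_b)(\eps+\eps_b-2E_F+\kappa)-E\big]^{-1}.
\]
We claim that there is a polynomial $q_b$ of degree less than $L$ with $|q_b|\le CL$ on $[-R,R]$ and $|F_b-q_b|\le Ce^{-cL}$ on $[-R,R]\setminus J$. In case (A), or if $\eps_b\le E_F$, take $q_b=-1/E$. Otherwise $F_b=-1/E$ below $J$ and $F_b=1/(\eps-\xi)$ above $J$, where
\[
\xi=E-\kappa+2E_F-\eps_b\le E_F+\Delta<E_+ .
\]
We then take $q_b=-(1-p)/E+pq$, where $p$ is a step of degree at most $L/2$, close to $0$ below $J$ and to $1$ above $J$, and
\begin{equation}\label{q}
q(\eps)=\frac1{\eps-\xi}\bigg[1-\Big(1-\frac{(\eps-\xi)^2}{(R+|\xi|)^2}\Big)^{\lfloor L/4\rfloor}\bigg].
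\end{equation}
This proves the claim.

Now $q_b(h_1)\delta_{x_1}$ vanishes at distance $L$ or more from $x_1$, and $|F_b(\eps_a)|\le\|G^0\|$. So the part of $F_b(h_1)\delta_{x_1}$ at such distances has norm at most
\[
Ce^{-cL}+(\|G^0\|+CL)\sum_{|y-x_1|\ge L}\ \sum_{\eps_a\in J}|\phi_a(x_1)\phi_a(y)| ,
\]
for every $b$. We argue in the same way for the second particle and use (\ref{L}). The part of $G^0\delta_X$ outside $Q_{L-1}(X)$ then has norm at most $(\|G^0\|+L)\gamma_0$, where $\E\gamma_0\le Ce^{-cL}$. Taking for $u$ the restriction of $G^0\delta_X$ to $Q_L(X)$ gives $\zeta^0_L\le C(\|G^0\|+L)(\gamma_0+\tau_L)$. Lemma \ref{weg} also holds without $UK$, so $\|G^0\|\le\tau_L^{-1/2}$ except with probability $CL^{5d}\tau_L^{1/2}$. The lemma follows.
\end{proof}

We can now compare two scales.

\begin{lemma}\label{step}
We have $a_{20L}\le CL^{5d}\big(a_L^2+e^{-c\sqrt L}\big)^{4/5}$.
\end{lemma}

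\begin{proof}
Write $\tau=\tau_L$, $Q=Q_{40L}(X)$, $B=Q_{20L}(X)$ and $G=(H_Q-E)^{-1}$. Let $\Gamma$ be the shell $19L\le|Y-X|\le21L$. By Lemma \ref{loc}, the variable
\[
\gamma=\sum_{Y\in Q_{21L}(X)}\ \sum_{Z\in Q_L(Y)}\|(H_Q-H_{Q_{2L}(Y)})\delta_Z\|+\sum_{Z\in B}\|1_{Q\setminus Q_L(Z)}H_Q\delta_Z\|
\]
has expectation at most $Ce^{-cL}$. Hence $\gamma\le\tau^3$ except with probability $Ce^{-cL}$, and we work on this event.

For $Y\in\Gamma\cup\{X\}$, the remainder $r_Y=(H_Q-E)u_Y-\delta_Y$ satisfies $\|r_Y\|\le\zeta_L(Y)$. Indeed, the change of Hamiltonian costs at most $\gamma\|u_Y\|$, which is covered by the second term of (\ref{zeta}). Moreover $G\delta_Y=u_Y-Gr_Y$. For $Y\in\Gamma$ the supports of $u_X$ and $u_Y$ are at least $17L$ apart, so
\[
\langle\delta_Y,G\delta_X\rangle=-\langle u_Y,H_Qu_X\rangle+\langle r_Y,Gr_X\rangle .
\]
The first term is at most $\gamma/\tau^2\le\tau$ in modulus.

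We test $\zeta_{20L}(X)$ with $u=1_BG\delta_X$, whose remainder is $[H_Q,1_B]G\delta_X$. Every matrix element of $[H_Q,1_B]1_{Q\setminus\Gamma}$ joins a point of $B$ to a point more than $L$ away from it, so this operator has norm at most $2\gamma$. Therefore
\[
\zeta_{20L}(X)\le C\sum_{Y\in\Gamma}\big(\tau+\|G\|\,\zeta_L(X)\zeta_L(Y)\big)+3\tau\|G\| .
\]
If $X$ and $Y\in\Gamma$ are both tight, all distances $|x_i-y_j|$ are at least $11L$, and $\zeta_L(X)$ and $\zeta_L(Y)$ are independent. If one of them is wide, we apply Lemma \ref{free} to it and bound the other factor by $1$. In both cases $\E[\zeta_L(X)\zeta_L(Y)]^{1/4}\le Cy$, where $y=a_L^2+e^{-c\sqrt L}$.

For $t>1$, Lemma \ref{weg} gives $\PP(\|G\|>t)\le CL^{5d}/t$. Thus
\[
a_{20L}\le CL^{5d}\big(t^{-1}+t^{1/4}y\big).
\]
If $y<1$ we choose $t=y^{-4/5}$. If $y\ge1$ there is nothing to prove.
\end{proof}

Since $8/5>3/2$, the estimate can be iterated. There is $L_*$, depending only on the constants above, such that the initial condition
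\begin{equation}\label{init}
a_{L_0}\le L_0^{-100d}\qquad\text{for some }L_0\ge L_*
\end{equation}
implies, for $L_k=20^kL_0$,
\begin{equation}\label{decay}
a_{L_k}\le\alpha_k:=L_0^{-100d(3/2)^k}.
\end{equation}
Indeed, for large $L_0$ and all $k\ge0$ we have $e^{-c\sqrt{L_k}}\le\alpha_k^2$ and $2CL_k^{5d}\alpha_k^{1/10}\le1$. Lemma \ref{step} then gives $a_{L_{k+1}}\le\alpha_k^{3/2}=\alpha_{k+1}$. As $20^{1/8}<3/2$, we also have $\alpha_k\le\exp(-c'L_k^{1/8})$, with $c'>0$ depending on $L_0$.

The next lemma converts these fixed-energy bounds into bounds on spectral projections.

\begin{lemma}\label{sep}
Let $\rho(X,Y)>20L$, and suppose that $\E\zeta_L(X)^{1/4}$ and $\E\zeta_L(Y)^{1/4}$ are at most $\alpha\le1$ for all $E\in\cI$. There is a random set of energies $\Omega$ such that, for every product set $Q\supset Q_{2L}(X)\cup Q_{2L}(Y)$,
\[
\E\Big(\|1_{\cI\setminus\Omega}(H_Q)\delta_X\|+\|1_{\cI\cap\Omega}(H_Q)\delta_Y\|\Big)\le CL^{7d}\alpha^{1/8}+Ce^{-cL}.
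\]
\end{lemma}

\begin{proof}
Let $\eta=\alpha^{1/8}$, and let $\Omega_X$ be the $\eta$-neighborhood of the nonzero eigenvalues of $H_{Q_{2L}(X)}$. Divide $\cI$ into at most $C/\theta$ intervals $\cI_j$ of length at most $\theta=\alpha^{1/2}/2$, with centers $E_j$. If $\cI_j\not\subset\Omega_X$, then $E_j$ is at distance at least $\eta/2$ from the spectrum of $H_{Q_{2L}(X)}$. The minimizer $u$ in (\ref{zeta}) at $E=E_j$ then satisfies $\|u\|\le4/\eta$.

As in Lemma \ref{step}, outside a single event of probability $Ce^{-cL}$ we have $\|(H_Q-E_j)u-\delta_X\|\le\zeta_L(X;E_j)$ for all $j$. For $\cI_j\not\subset\Omega_X$ it follows that
\[
\|1_{\cI_j}(H_Q)\delta_X\|\le\zeta_L(X;E_j)+4\theta/\eta .
\]
We square, sum over $j$ and use $\zeta_L^2\le\zeta_L^{1/4}$:
\[
\E\|1_{\cI\setminus\Omega_X}(H_Q)\delta_X\|^2\le\frac C\theta\Big(\alpha+\frac{\theta^2}{\eta^2}\Big)+Ce^{-cL}\le C\alpha^{1/4}+Ce^{-cL}.
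\]
The same holds for $Y$. With $\Omega=\Omega_X$, it remains to show that $\PP(\Omega_X\cap\Omega_Y\ne\emptyset)\le CL^{7d}\eta$.

Since $\rho(X,Y)>20L$, one of the four sites is more than $20L$ away from both sites of the other configuration. Say it is $x_1$. If $X$ is tight, the two local Hamiltonians are independent, and we apply Lemma \ref{weg} at each of the $CL^{2d}$ eigenvalues belonging to $Y$. If $X$ is wide, its nonzero eigenvalues have the form $\eps_a+\eps_b-2E_F+\kappa$. The cube $\Lambda_{2L}(x_1)$ is then disjoint from the other three cubes. We condition on the potential outside it and apply the one-particle Wegner bound to the $\eps_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The two norms in Lemma \ref{sep}, with $Q=\Z^{2d}$, add up to a bound on the supremum in (\ref{DL}). Choosing the largest $k$ with $20L_k<\rho(X,Y)$, we see that (\ref{decay}) implies (\ref{DL}). So it suffices to verify (\ref{init}).

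(i) The constants, and hence $L_*$, are uniform as $\omega_D\to0$. Except with probability $CL_0^d\omega_D$, the cube $\Lambda_{2L_0}(x_1)$ has no orbital in $I$. Then $H_{Q_{2L_0}(X)}=0$, and $u=-\delta_X/E$ gives $\zeta_{L_0}\le\tau_{L_0}$. Thus $a_{L_0}\le\tau_{L_0}^{1/4}+CL_0^d\omega_D$. We take $L_0$ large and then $\omega_D$ small.

(ii) The constants are uniform for $|U|\le1$. Testing with the minimizer of $\zeta^0_{L_0}$ gives $\zeta_{L_0}\le\zeta^0_{L_0}+|U|/\tau_{L_0}$. By Lemma \ref{free} it suffices to take $L_0$ large and then $|U|$ small.

(iii) For small $V/W$ we have $R\le1$, and (\ref{L}) holds on $J=(-3,3)$ with constants depending only on $d$. Every cut-off, or the absence of one, then falls under case (A) with $I=[E_F,1]$. The threshold for $|U|/W$ obtained in (ii) therefore depends only on $d$.

(iv) Choose $E_+>-R$ so that (\ref{L}) holds on $J=(-R-1,E_+)$. We first treat an empty sea. Let $\tilde\zeta_L$ and $\tilde a_L$ be defined by (\ref{zeta}) for the operator $h_{S_1}\otimes1+1\otimes h_{S_2}+UK$, at total energies
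\[
\cE\le-2R+\delta,\qquad\text{where }0<\delta\le(E_++R)/2 .
\]
Lemmas \ref{weg}, \ref{free} and \ref{step} hold for this operator with constants independent of $U$, $\cE$ and $\delta$. In Lemma \ref{weg}, all eigenvalues now move with velocity $2$. In Lemma \ref{free} we take for $q_b$ the polynomial (\ref{q}) with $\xi=\cE-\eps_b\le-R+\delta$; the ratio $(\eps-\xi)/(R+|\xi|)$ is bounded below for $\eps\in[E_+,R]$. In Lemma \ref{step} we have $\gamma=0$. In the last two lemmas the remainder of the test vector is a commutator with an indicator function, which involves only the hopping $H_{\rm hop}$.

Take $L_0$ large and $\delta=L_0^{-1/2}$, and let $U$ be large and negative. Suppose first that $\cE\le U/2$. If $x_1\neq x_2$, the vector $u=-\delta_X/\cE$ gives $\tilde\zeta_{L_0}\le C/|U|$. If $x_1=x_2=x$, then $KH_{\rm hop}\delta_X=0$, and
\[
u=\frac{\delta_X+H_{\rm hop}\delta_X/\cE}{U+2v_x-\cE}\qquad\text{gives}\qquad
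\tilde\zeta_{L_0}\le\frac{C(|U|^{-1}+\tau_{L_0})}{|U+2v_x-\cE|}.
\]
In both cases $\E\tilde\zeta_{L_0}^{1/4}\le C(|U|^{-1}+\tau_{L_0})^{1/4}$.

Suppose next that $U/2\le\cE\le-2R+\delta$. By the Lifshitz tail estimate \cite{book}, both cubes of radius $2L_0$ have their spectrum above $-R+\delta$, except with a probability that decays faster than any power of $L_0$. By Weyl's inequalities, every pair eigenvalue is then at most $U+2R$ or at least $-2R+2\delta$. So $\cE$ is at distance at least $\delta$ from the spectrum. The Combes--Thomas estimate $|G(X,Y)|\le C\delta^{-1}e^{-c\delta|X-Y|}$, whose constants do not depend on the potential \cite{book}, yields $\tilde\zeta_{L_0}\le Ce^{-c\sqrt{L_0}}$.

Thus (\ref{init}) holds for $\tilde a$ if $L_0$ and then $U_1$ are large and $U\le-U_1$. By (\ref{decay}), $\tilde a_{L_k}$ decays faster than any power of $L_k$.

We now fix such a $U$ and restore the sea, with $\Delta=\delta/2$ and $E_F+R\le\delta/4$. This is case (B), and its threshold $L_*$ is uniform in $E_F$. If neither cube has an orbital at or below $E_F$, the projection is the identity, and $\zeta_L=\tilde\zeta_L$ at $\cE=E-\kappa+2E_F\le-2R+\delta$. Hence
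\[
a_L\le\tilde a_L+CL^d(E_F+R).
\]
We choose $L=L_k\ge L_*$ with $\tilde a_L\le\frac12L^{-100d}$, and then $E_F+R$ small. This gives (\ref{init}) at the scale $L$.
\end{proof}

Delocalization above $E_c-E_F$ has a simple origin: one particle stays in a localized orbital just above $E_F$, and the other takes all the excitation energy and escapes.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\phi$ be a normalized eigenfunction of $h$ with energy $\eps\in J$, $\eps>E_F$. It decays exponentially. On the absolutely continuous subspace of $h$ above $E_F$, define $\mathcal Jg=(\phi\otimes g+g\otimes\phi)/\sqrt2$. This is an isometry into the allowed singlet states. With $h'=h+\eps-2E_F$,
\[
H\mathcal J-\mathcal Jh'=U\Pi K\mathcal J,\qquad K\mathcal Jg=\sqrt2\sum_x\phi(x)g(x)\delta_{(x,x)} .
\]
The operator $K\mathcal J$ is of trace class, because $\sum_x|\phi(x)|<\infty$. Pearson's theorem \cite{pearson} states that, when $H\mathcal J-\mathcal Jh'$ is of trace class, $e^{itH}\mathcal Je^{-ith'}$ has a strong limit as $t\to\infty$ on the absolutely continuous subspace of $h'$. Here the limit is an isometry intertwining $h'$ and $H$. So the absolutely continuous singlet spectrum contains $(\sigma_{\rm ac}(h)\cap(E_F,\infty))+\eps-2E_F$. The eigenvalues of $h$ are dense in $J\cap[-R,R]$, so we may let $\eps$ decrease to $E_F$.
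\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) Let $r=\lfloor(\ln n)^3/20\rfloor$. All but $o(n^2)$ configurations are wide at scale $r$ and lie more than $2r$ from the faces of the box. The exceptional ones contribute $o(n^2)$ to the sum, since $\sum_\lambda\sum_Y|\chi^\lambda(X)|^2|\chi^\lambda(Y)|^2\le1$ for each $X$.

For two non-exceptional configurations with $\rho(X,Y)>20r$, Lemma \ref{free} allows us to apply Lemma \ref{sep} at scale $r$ with $\alpha=Ce^{-c\sqrt r}$, whatever the value of $U$. We split the eigenstates according to whether their energy lies in $\Omega$. The Cauchy--Schwarz and Bessel inequalities give
\[
\E\sum_\lambda|\chi^\lambda(X)\chi^\lambda(Y)|\le Cr^{7d}e^{-c\sqrt r}=O(n^{-5}).
\]
The same bound holds for the sum of the squares, and there are at most $n^4$ pairs $(X,Y)$.

(b) Let $h_L$ be the one-particle Hamiltonian of the periodic box. Let $\varrho_\lambda$ be the one-particle density matrix of $\chi^\lambda$, of trace one, and put $k_\lambda=\|K\chi^\lambda\|$. Orthonormality gives
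\begin{equation}\label{sums}
\sum_\lambda\varrho_\lambda\le n\cdot\mathrm{Id},\qquad\sum_\lambda k_\lambda^2\le n,\qquad\sum_\lambda k_\lambda\le n^{3/2}.
\end{equation}
By (\ref{H}), $\chi^\lambda$ solves the non-interacting eigenvalue equation up to an error of norm $|U|k_\lambda$. The non-interacting evolution during a time $t$ therefore changes it, apart from a phase, by at most $t|U|k_\lambda$.

Fix $\eta>0$. Take a polynomial step $p$ within $\eta$ of $1$ on $I$, and within $\eta$ of $0$ outside the interval of absolute continuity. We may assume $m\ge1$. With $T=\sqrt{mL}$ and $\psi_x(t)=e^{ith_L}p(h_L)\delta_x$, every set of sites $Z$ satisfies
\begin{equation}\label{avg}
\sum_{x\in Z}f_\lambda(x)\le\frac1T\int_0^T\sum_{x\in Z}\langle\psi_x(t),\varrho_\lambda\psi_x(t)\rangle\,dt+2\eta+2T|U|k_\lambda .
\end{equation}

On the infinite lattice, let $g_x$ be the part of $p(h)\delta_x$ at those energies of the interval of absolute continuity where its spectral density is at most $M$. For $M$ large, $\E\|p(h)\delta_x-g_x\|^2\le2\eta^2$. If $x$ is farther than $\sqrt{TL}$ from the faces of the box, the power series of the exponential shows that $\|\psi_x(t)-e^{ith}p(h)\delta_x\|\to0$, uniformly for $t\le T$. For the remaining $o(n)$ sites we replace $g_x$ by $0$. Thus, inside the box,
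\[
\psi_x(t)=e^{ith}g_x+b_x(t),\qquad\E\sum_x\|b_x(t)\|^2\le4\eta^2n+o(n).
\]

By Plancherel's theorem, $\int|\langle u,e^{ith}g_x\rangle|^2dt\le2\pi M\|u\|^2$ for every $u$. For $|Z|\le m$, the integral term in (\ref{avg}) is therefore at most
\[
\frac{4\pi Mm}T+\frac2T\int_0^T\sum_{\text{all }x}\langle b_x(t),\varrho_\lambda b_x(t)\rangle\,dt ,
\]
which no longer depends on $Z$. We sum over $\lambda$ and use (\ref{sums}). The quantity in (b) is then at most
\[
4\pi M\sqrt{m/L}+8\eta^2+2\eta+2|U|\,Tn^{-1/2}+o(1).
\]
Since $T=o(L)$ and $d\ge2$, the result follows by letting $L\to\infty$ and then $\eta\to0$.
\end{proof}

To conclude, the sign of $\Delta E$ does not decide localization in the disordered Cooper problem. Almost all states with $\Delta E>0$ are extended when the Debye window is metallic, and almost all are localized when it is insulating, for every interaction. In the regimes of Theorem \ref{t1} localization holds for every state up to a positive energy, and without a cut-off the weak-coupling threshold is given by (\ref{edge}). Two questions remain open. First, our constants are not explicit. At the values $W=18V$ and $U=-4V$ of \cite{lages}, only Theorem \ref{t3}(a) applies, assuming (\ref{L}), and it does not exclude a vanishing fraction of propagating pair states. Second, the BLS phase is proved here only when $E_F$ lies among localized orbitals. Its existence for a metallic Fermi level is not established, because Lemma \ref{loc} is then unavailable.

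\end{document}
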